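# A maximum principle for near-critical lattice trees and lattice animals

Claude

*Autonomous unpublished manuscript*

**Abstract.** For spread-out lattice trees and animals in dimensions $d>8$, Liu and Slade proved that the mass $m(p)$ vanishes like $(p_c-p)^{1/4}$, that $G_p(x)\le C|x|^{2-d}e^{-cm(p)|x|}$ for some $c>0$, and that the torus two-point function has a plateau. We give a short proof of all three results from the same classical inputs. An elementary maximum principle takes the place of the tilted lace expansion, the two bootstrap arguments and the Fourier deconvolution. The proof allows every $c<1$, which is optimal.

## 1. Introduction

### 1.1 The theorem

Join $x,y\in\mathbb Z^d$ by an edge if $0<\|x-y\|_\infty\le L$, and let $\Omega=(2L+1)^d-1$ be the degree. A *lattice animal* is a finite connected subgraph, possibly a single vertex. A *lattice tree* is an acyclic animal. We fix one of the two models and call its objects *polymers*.

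A polymer $A$ with $|A|$ edges has weight $W(A)=(p/\Omega)^{|A|}$. Let $G_p(x,y,\dots)$ be the total weight of the polymers containing all the listed points, and write $G_p(x)=G_p(0,x)$. Define
$$
\chi_\zeta(p)=\sum_xG_p(x)e^{\zeta x_1},\qquad \chi=\chi_0,\qquad m(p)=\sup\{\zeta\ge0:\chi_\zeta(p)<\infty\}.
$$
The critical point $p_c$ is the radius of convergence of $\chi$.

For $r\ge 2L+1$, let $G_p^{\mathbb T}$ be the two-point function of the same model on the torus $(\mathbb Z/r\mathbb Z)^d$. The torus has volume $V=r^d$, and we identify it with $\Lambda_r=[-r/2,r/2)^d\cap\mathbb Z^d$.

We write $|x|$ for the Euclidean norm and $\langle x\rangle=1+|x|$. Constants, including those in $\lesssim$ and $\asymp$, may depend on $d$ and $L$ but not on $p,x,r$.

**Theorem.** *Let $d>8$ and $L\ge L_0(d)$. The following hold for lattice trees and for lattice animals.*

**(A)** *There is $\kappa>0$ such that $m(p)\sim\kappa\,\chi(p)^{-1/2}$ as $p\uparrow p_c$. Hence $m(p)\asymp(p_c-p)^{1/4}$, and for trees $m(p)\sim a_L(p_c-p)^{1/4}$ with $a_L>0$.*

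**(B)** *For every $c\in(0,1)$ there are $C,\delta>0$ such that*
$$
G_p(x)\le C\langle x\rangle^{2-d}e^{-c\,m(p)|x|}\qquad(p_c-\delta\le p<p_c,\ x\in\mathbb Z^d).
$$

**(C)** *There are $c,C,\delta>0$ such that, for $p_c-\delta\le p<p_c$, $r\ge 2L+1$ and $x\in\Lambda_r$,*
$$
G_p^{\mathbb T}(x)\le G_p(x)+\frac{C}{m(p)^2V}.
$$
*If also $p_c-p\le cr^{-4}$, then*
$$
G_p^{\mathbb T}(x)\ge\Big(1-\frac{C}{m(p)^8V}\Big)\Big(G_p(x)+\frac{c}{m(p)^2V}\Big).
$$

### 1.2 Previous results and what is new

Parts (A)–(C) are Theorems 1.1–1.3 of Liu and Slade [LS25], except that they obtain (B) for one small $L$-independent $c$. Their proof of (A) and (B) occupies three sections and two appendices. It uses:

- new estimates of the lace expansion diagrams under an exponential tilt;
- a bootstrap in Fourier space and a second bootstrap in $x$-space;
- tilted and massive infrared bounds;
- $L^q$ estimates for $d-2$ weak derivatives of a Fourier transform;
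- a separate near-critical theorem for spread-out random walk.

To my knowledge this is the only previous proof. Duminil-Copin, Markar, Panis and Slade [DMPS26] avoid the lace expansion altogether, but their conclusion is weaker. For lattice trees they obtain the power $d-2-\varepsilon$, and they determine the correlation length exponent only up to a small error. They do not treat animals. The finer asymptotics of [LS26] are not applied there to trees or animals. For percolation analogues of (B), see [HMS23, PS26].

**The new contribution is a proof that needs none of the five ingredients above**, together with the optimal range of $c$ in (B). The main step is Proposition 1. It is model-independent and needs no small parameter. It shows that the standard upper differential inequality turns a critical power-law bound into a near-critical bound with the same power.

The other tools are known, and we prove the versions we use. The tree-graph and skeleton inequalities go back to [AN84, BFG86, TH87, HS90]. A tilted skeleton inequality is used in [LS25] to show that $m(p)\to0$. Differential inequalities, with a change of variable for trees, also drive [DMPS26]. Exponential weights whose rate shrinks in time are a familiar device in analyticity estimates for PDE. Section 5 follows the unfolding argument of [LS25, §2], with shorter estimates.

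### 1.3 Classical inputs

We use the following published results, valid for $d>8$ and large $L$. All three are also inputs of [LS25] (see §1.2 and §4.1 there), and none concerns exponential decay.

Let $\delta_0$ be the Kronecker delta, and let $D$ be the uniform distribution on the neighbours of $0$. Below, $\beta=\beta(L)$ tends to $0$ as $L\to\infty$.

**(I1)** As $p\uparrow p_c$, $\chi(p)\asymp(p_c-p)^{-1/2}$ [HS90]. For trees, $\chi(p)(p_c-p)^{1/2}$ converges [HS92].

**(I2)** $G_{p_c}(x)\asymp\langle x\rangle^{2-d}$, and $G_{p_c}(x)\le4\delta_0(x)+\beta\langle x\rangle^{2-d}$ [HHS03, Theorem 1.2 and Proposition 2.2]. The bound $G_{p_c}(0)\le4$ is from [HS90].

**(I3)** For $p<p_c$ there is a function $h_p$, invariant under the lattice symmetries, such that
$$
G_p=h_p+pD*h_p*G_p,\qquad |h_p(x)-G_p(0)\delta_0(x)|\le\beta\langle x\rangle^{6-2d}
$$
[HHS03, §1.3 and Propositions 1.8(b), 2.2].

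We also use the elementary fact that, for $2k<d$, the $k$-fold convolution of $\langle x\rangle^{2-d}$ is at most $C_d\langle x\rangle^{2k-d}$ [HHS03, Proposition 1.7].

Write $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$. By (I2), (I3) and $G_p(0)\ge1$, we can take $L_0$ so large that
$$
G_{p_c}^{*4}(u)<\tfrac14\quad(u\ne0),\qquad\qquad \hat h_p\ge\tfrac12. \tag{1}
$$
This is our only further use of large $L$.

## 2. The maximum principle

**Proposition 1.** *Let $G_t:\mathbb Z^d\to[0,\infty)$, $t\ge t_0$, be continuously differentiable in $t$, with $\sum_xG_t(x)=e^t$. Put $P_t=e^{-t}G_t$, and let $X_t$ have law $P_t$. Suppose that, for some $\alpha,B,q>0$:*

- **(a)** $0\le\partial_tG_t\le\alpha\,P_t*G_t$;
- **(b)** $G_t(x)\le B\langle x\rangle^{-q}$;
- **(c)** *each $G_t$ decays exponentially, at a rate that may depend on $t$.*

*Let $K\ge1$ and $R=2^{q+5}\alpha K$, and let $\lambda>0$ satisfy*

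- **(d)** $\mathbb E\exp\big(\min\{\lambda e^{-t/2}|X_t|,R\}\big)\le K$ *for all large $t$.*

*Then there is a function $\lambda_t\sim\lambda e^{-t/2}$ such that, for all large $t$ and all $x$,*
$$
G_t(x)\le Be^R\langle x\rangle^{-q}e^{-\lambda_t|x|}.
$$

Hypothesis (d) involves only a bounded function of $X_t$, so it assumes nothing about exponential tails. The idea is to multiply $G_t$ by $e^{\lambda_t|x|}$. Where $\lambda_t|x|\le R$, this weight is harmless. Where $\lambda_t|x|>R$, it decreases in $t$ fast enough to beat the growth permitted by (a).

*Proof.* Fix $T$ such that (d) holds for $t\ge T$, and set
$$
\lambda_t=\frac{\lambda}{e^{t/2}+Me^{t/4}}.
$$
As $M\to\infty$ we have $\lambda_T\to0$. By (b) and (c), we can therefore fix $M>0$ so that
$$
\sum_xP_T(x)e^{\lambda_T|x|}\le2K,\qquad \sup_x\,\langle x\rangle^qe^{\lambda_T|x|}G_T(x)\le Be^R. \tag{2}
$$
Fix a cutoff $N<\infty$ and let $\phi_t(x)=\lambda_t\min\{|x|,N\}$. This function is bounded, and
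$$
\phi_t(x+y)\le\phi_t(x)+\phi_t(y),\qquad \partial_t\phi_t\le-\tfrac14\phi_t,\qquad \phi_t(x)\le\lambda e^{-t/2}|x|. \tag{3}
$$

*Step 1: the weighted sum.* Let $Z(t)=\sum_xP_t(x)e^{\phi_t(x)}$. We may differentiate term by term, because on $[T,T']$ the derivatives of the terms are dominated by a multiple of $G_{T'}+G_{T'}*G_{T'}$.

By (a), $\partial_tP_t\le\alpha P_t*P_t$. By (d), the points with $\phi_t(x)\le R$ contribute at most $K$ to $Z$. So (3) gives
$$
Z'\le\alpha Z^2-\frac14\sum_xP_t(x)\phi_t(x)e^{\phi_t(x)}\le\alpha Z^2-\frac R4(Z-K).
$$
Since $R>16\alpha K$, the right side is negative when $Z=2K$. Also $Z(T)\le2K$ by (2). Hence $Z(t)\le2K$ for all $t\ge T$.

*Step 2: the weighted supremum.* Let
$$
f_t(x)=\langle x\rangle^qe^{\phi_t(x)}G_t(x),\qquad S=\sup_{t\ge T,\;x}f_t(x).
$$
By (b) and the cutoff, $S<\infty$.

The summand $P_t(y)G_t(x-y)$ of $(P_t*G_t)(x)$ is symmetric under $y\leftrightarrow x-y$. At the cost of a factor $2$, we may thus restrict the sum to $|y|\le|x-y|$, where $\langle x\rangle\le2\langle x-y\rangle$. By (3) and Step 1,
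$$
\langle x\rangle^qe^{\phi_t(x)}(P_t*G_t)(x)\le2^{q+1}\sum_yP_t(y)e^{\phi_t(y)}f_t(x-y)\le2^{q+2}KS.
$$
With (a), (3) and the definition of $R$, this gives
$$
\partial_tf_t(x)\le\tfrac18RS-\tfrac14\phi_t(x)f_t(x).
$$

Put $S^*=\max\{Be^R,S/2\}$. If $f_t(x)>S^*$, then $\phi_t(x)>R$ by (b), and so $\partial_tf_t(x)<0$. Since $f_T(x)\le S^*$ by (2), it follows that $f_t(x)\le S^*$ for all $t\ge T$ and all $x$.

Thus $S\le\max\{Be^R,S/2\}$, which forces $S\le Be^R$. Now let $N\to\infty$. ∎

## 3. The near-critical bound

### 3.1 Hypotheses (a)–(c)

We often omit the subscript $p$.

**Lemma 2 (tree-graph inequalities).**
$$
G(x,y,z)\le\sum_aG(x-a)G(y-a)G(z-a), \tag{4}
$$
$$
G(w,x,y,z)\le\sum_{a,b}G(w-a)G(x-a)G(a-b)G(y-b)G(z-b)+\text{two similar terms}. \tag{5}
$$
*The three terms in (5) correspond to the three ways of pairing $w,x,y,z$.*

*Proof.* Let the polymer $A$ contain the given points. Join the first two by a shortest path in $A$. Join each further point by a shortest path in $A$ to the union of the earlier paths. Cutting at the junctions gives three or five edge-disjoint paths, possibly of length zero, arranged as in a term on the right side.

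Since $A$ is connected, we can assign its remaining edges one at a time, each to a piece that it touches. This produces edge-disjoint polymers, each containing the endpoints of its path. Their union is $A$, so they determine $A$, and their weights multiply to $W(A)$. ∎

A polymer has at most $\Omega/2$ times as many edges as vertices. So (4) gives
$$
p\,\partial_pG(x)=\sum_{A\ni0,x}|A|\,W(A)\le\frac\Omega2\sum_yG(0,x,y)\le\frac\Omega2\,\chi\,(G*G)(x). \tag{6}
$$

Let $\epsilon=p_c-p$ be small. Since $\chi$ is convex,
$$
\frac{\chi(p)-\chi(p-n\epsilon)}{n\epsilon}\le\chi'(p)\le\frac{\chi(p+\epsilon/2)}{\epsilon/2}.
$$
Taking $n$ to be a large constant and using (I1), we get $\chi'\asymp\epsilon^{-3/2}\asymp\chi^3$.

From now on $p$ is close to $p_c$, and we use the parameter
$$
t=\log\chi(p),\qquad\text{for which}\qquad \frac{dp}{dt}\asymp\chi^{-2}. \tag{7}
$$
We write $p(t)$ for the inverse function and $G_t$ for $G_{p(t)}$. We define $P_t$ and $X_t$ as in Proposition 1.

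Hypothesis (a) follows from (6) and (7). Hypothesis (b), with $q=d-2$, follows from (I2). A polymer containing $0$ and $x$ has at least $\|x\|_\infty/L$ edges, so $G_p(x)\le(p/p_c)^{\|x\|_\infty/L}G_{p_c}(x)$. This gives (c).

**Remark.** The bound stated in the abstract of [LS25] already follows. By [HS90], the correlation length of order two satisfies $(\mathbb E|X_t|^2)^{1/2}\asymp(p_c-p)^{-1/4}\asymp e^{t/2}$. The left side of (d) is at most $1+e^R\lambda e^{-t/2}\,\mathbb E|X_t|$, so (d) holds with $K=2$ and small $\lambda$. Hence
$$
G_p(x)\le C\langle x\rangle^{2-d}e^{-c(p_c-p)^{1/4}|x|}.
$$
This deduction uses neither (I3) nor (1). The rest of Sections 3 and 4 identifies the exact rate.

### 3.2 Hypothesis (d) with the sharp constant

Let $X=\sqrt{2\tau}\,Y$, where $\tau$ is exponential with mean $1$ and $Y$ is an independent standard Gaussian vector in $\mathbb R^d$. Then
$$
\mathbb Ee^{ik\cdot X}=\frac1{1+|k|^2},\qquad \mathbb Ee^{v\cdot X}=\mathbb Ee^{\tau|v|^2}.
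$$
The second expectation is finite exactly when $|v|<1$. For $0<\theta<1$ there are finitely many vectors $v$ with $|v|<1$ such that $\theta|x|\le\max_v v\cdot x$ for all $x$. Writing $\mathbf e_i$ for the unit vectors, we conclude that
$$
\mathbb Ee^{\theta|X|}<\infty\quad(\theta<1),\qquad\qquad \mathbb Ee^{\mathbf e_1\cdot X}=\infty. \tag{8}
$$

**Lemma 3.** *There is $\kappa>0$ such that, with $\mu_t=\kappa e^{-t/2}$, the vector $\mu_tX_t$ converges in law to $X$ as $t\to\infty$.*

*Proof.* We first check that $h_p$ converges pointwise as $p\uparrow p_c$. Let $U=\delta_0+p_cD*G_{p_c}$, a bounded function. By (I3) and dominated convergence, every subsequential limit $h$ is summable and satisfies $h*U=G_{p_c}$. So $F=\delta_0-p_cD*h$ is summable and $U*F=\delta_0$. If $h'$ is another subsequential limit, then $h'-h=(h'-h)*U*F=0$.

By (I3) and (1),
$$
1/\hat G_p=J_p:=1/\hat h_p-p\hat D.
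$$
Since $d>8$, (I3) gives $\sum_x\langle x\rangle^2\sup_p|h_p(x)|<\infty$. Hence $J_p$ converges in $C^2$ as $p\uparrow p_c$. By symmetry, $\nabla J_p(0)=0$ and the limiting Hessian at $0$ is $2\sigma I$ for some real $\sigma$. As $J_p(0)=e^{-t}$, Taylor's theorem gives, for each $k\in\mathbb R^d$,
$$
1/\hat P_t(e^{-t/2}k)=e^tJ_p(e^{-t/2}k)\longrightarrow1+\sigma|k|^2.
$$

Since $|\hat P_t|\le1$, we have $\sigma\ge0$. If $\sigma=0$, then $e^{-t/2}X_t\to0$ in probability. This is impossible, because (I2) gives $\mathbb P(|X_t|\le\epsilon e^{t/2})\lesssim e^{-t}+\epsilon^2$ uniformly in $\epsilon>0$. So $\sigma>0$, and Lévy's continuity theorem gives the claim with $\kappa=\sigma^{-1/2}$. ∎

Let $0<\theta<\theta'<1$. Take $\lambda=\theta'\kappa$ and $K=1+\mathbb Ee^{\theta'|X|}$, which is finite by (8). The random variable in (d) is a bounded continuous function of $\mu_tX_t$, so (d) follows from Lemma 3. Proposition 1 now shows that, for every $\theta\in(0,1)$,
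$$
G_t(x)\le C_\theta\langle x\rangle^{2-d}e^{-\theta\mu_t|x|}\qquad\text{for all large $t$ and all $x$.} \tag{9}
$$
In particular,
$$
\liminf_{t\to\infty}\,m(p(t))/\mu_t\ge1. \tag{10}
$$

## 4. The mass

For the reverse of (10) we use a skeleton inequality. Its error term is a closed loop, so each line of the loop carries only *half* of the tilt. This lets (9) control the error even when the tilt exceeds $\mu_t$.

**Lemma 4.** *Let $0<p<p_c$ and $\zeta\ge0$, with $\chi_\zeta(p)<\infty$. Put $H(x)=G_p(x)e^{\zeta|x|/2}$. If $H^{*4}(u)\le\frac14$ for $u\in\{\mathbf e_2,2\mathbf e_2\}$, then the termwise derivative of $\chi_\zeta$ satisfies*
$$
\partial_p\chi_\zeta\ge\frac{p}{8\Omega^2}\,\chi\,\chi_\zeta^2.
$$

*Proof.* Let $(u^1,u^2,u^3)=(-\mathbf e_2,\mathbf e_2,0)$ and $(\zeta_1,\zeta_2,\zeta_3)=(-\zeta,\zeta,0)$. A *configuration* consists of three polymers $A_i\ni u^i$, each with a marked vertex $z^i\in A_i$. Its weight is $\prod_iW(A_i)e^{\zeta_iz^i_1}$. Each $u^i$ has first coordinate $0$, so the total weight of all configurations is $\chi\chi_\zeta^2$.

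*Intersecting configurations.* Fix $i<j$, and consider the configurations in which $A_i$ and $A_j$ share a vertex $v$. Apply (4) to $G(u^i,z^i,v)$ and $G(u^j,z^j,v)$, and sum over the marked vertices. The weight of these configurations is then at most $\chi\chi_\zeta^2$ times
$$
\sum_{a,v,b}e^{\zeta_ia_1+\zeta_jb_1}\,G(a-u^i)G(v-a)G(b-v)G(u^j-b).
$$
The exponent is $\zeta(b_1-a_1)$ or $\pm\zeta a_1$. The first coordinates of $u^i,a,v,b,u^j$ form a closed loop $0,a_1,v_1,b_1,0$ in $\mathbb Z$. Any two points of a loop differ by at most half its length. So the sum is at most $H^{*4}(u^j-u^i)\le\frac14$.

There are three pairs $i<j$. Hence the vertex-disjoint configurations have total weight at least $\frac14\chi\chi_\zeta^2$.

*Gluing.* Given a vertex-disjoint configuration, add the edges $\{u^1,0\}$ and $\{0,u^2\}$, and translate by $-z^1$. The result is a polymer $A$ containing $0$, $x=z^2-z^1$ and $y=z^3-z^1$. The quantity $W(A)e^{\zeta x_1}$ equals $(p/\Omega)^2$ times the weight of the configuration.

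The triple $(A,x,y)$ determines the configuration. Indeed, take any self-avoiding path in $A$ from $0$ to $x$. The translate of $u^3$ is the unique vertex of this path closest to $y$ in the graph distance of $A$. Knowing this vertex, we undo the translation and delete the two added edges.

A polymer with $|A|\ge1$ has at most $2|A|$ vertices $y$. Therefore
$$
2p\,\partial_p\chi_\zeta=\sum_xe^{\zeta x_1}\sum_{A\ni0,x}2|A|\,W(A)\ge\Big(\frac p\Omega\Big)^2\,\frac14\,\chi\chi_\zeta^2.\qquad∎
$$

**Proof of (A) and (B).** Fix $\epsilon\in(0,1]$, let $t$ be large, and set $\zeta=\mu_t$. For $s\in[t,t+\epsilon]$ we have $\zeta/2\le\theta\mu_s$ with $\theta=\sqrt e/2<1$. So (9) gives
$$
G_s(x)e^{\zeta|x|/2}\le\min\big\{C_\theta\langle x\rangle^{2-d},\ G_{p_c}(x)e^{\mu_t|x|/2}\big\}.
$$
The fourfold convolution of $\langle x\rangle^{2-d}$ is finite, and $\mu_t\to0$. By dominated convergence and (1), the hypothesis on $H$ in Lemma 4 holds at $p(s)$ for all $s\in[t,t+\epsilon]$, once $t$ is large.

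Suppose that $m(p(t+\epsilon))>\mu_t$. Then the power series $\chi_\zeta$ converges up to $p(t+\epsilon)$. Lemma 4 and (7) give
$$
-\frac{d}{ds}\,\frac1{\chi_\zeta(p(s))}\gtrsim e^{-s}\qquad(t\le s<t+\epsilon).
$$
Integrating, we find $1/\chi_\zeta(p(t))\gtrsim\epsilon e^{-t}$. Equivalently,
$$
\mathbb Ee^{\mathbf e_1\cdot\mu_tX_t}\lesssim1/\epsilon.
$$
But the left side tends to infinity with $t$, by Lemma 3, Fatou's lemma and (8). So for all large $t$,
$$
m(p(t+\epsilon))\le\mu_t=e^{\epsilon/2}\mu_{t+\epsilon}.
$$

Since $\epsilon$ is arbitrary, this and (10) give $m(p(t))\sim\mu_t=\kappa\chi^{-1/2}$. With (I1), this proves (A). Part (B) follows from (A) and (9) with any $\theta\in(c,1)$. ∎

**Remark.** Part (B) fails for $c=1$. Otherwise (A) and Lemma 3 would bound the density of $X$ by $C|y|^{2-d}e^{-|y|}$. That density is the Green function of $1-\Delta$ on $\mathbb R^d$, which is asymptotic to a multiple of $|y|^{-(d-1)/2}e^{-|y|}$.

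## 5. The torus: proof of (C)

Write $x\equiv y$ if $x-y\in r\mathbb Z^d$. For a summable function $f$ on $\mathbb Z^d$, define its periodisation by $\bar f(x)=\sum_{x'\equiv x}f(x')$. Periodisation turns $*$ into the torus convolution $\star$. For $x\in\Lambda_r$, put
$$
\Gamma(x)=\bar G(x),\qquad \psi_k(x)=\sum_{u\ne0}G^{*k}(x+ru)\quad(k=1,2).
$$
Then $\Gamma=G+\psi_1$ and $\sum_{x\in\Lambda_r}\Gamma(x)=\chi$. Write $m=m(p)$. By (A), $m^{-2}\asymp\chi$.

**Step 1: unfolding.** We claim that
$$
\Gamma(x)-E(x)\le G^{\mathbb T}(x)\le\Gamma(x),\qquad E(x):=\sum_{x'\equiv x}\ \sum_{y\equiv y',\,y\ne y'}G(0,x',y,y'). \tag{11}
$$
Since $r\ge2L+1$, the projection to the torus is a covering map of graphs.

Take a torus polymer containing $0$ and $x$. Starting from $0$, lift its edges one at a time, each to an edge touching the part already lifted. The result is connected, has the same number of edges, and projects onto the original polymer. It has at least as many vertices as the original, so it is a tree if the original is. It contains some $x'\equiv x$. This proves the upper bound.

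Conversely, let $A\ni0,x'$ be a polymer in $\mathbb Z^d$ with no two distinct vertices equivalent. Its projection is an isomorphic torus polymer containing $0$ and $x$. The projection determines $A$, by unique lifting of paths from $0$, and hence determines $x'$. The remaining pairs $(A,x')$ counted by $\Gamma(x)$ have total weight at most $E(x)$. This proves the lower bound.

**Step 2: the upper bound.** We have $G^{*2}(x)\le2\chi\sup_{|y|\ge|x|/2}G(y)$. So (B) with $c=\frac12$ gives
$$
G^{*k}(x)\lesssim\chi^{k-1}\langle x\rangle^{2-d}e^{-m|x|/4}\qquad(k=1,2).
$$
If $x\in\Lambda_r$ and $\|u\|_\infty=n\ge1$, then $|x+ru|\ge rn/2$. Also $\sum_{n\ge1}ne^{-an}\le a^{-2}$ for all $a>0$. Hence
$$
\psi_k(x)\lesssim\chi^{k-1}r^{2-d}\sum_{n\ge1}ne^{-mrn/8}\lesssim\frac{\chi^k}V. \tag{12}
$$
The case $k=1$, with (11), is the upper bound in (C).

**Step 3: the size of $\Gamma$.** Integrating (a) over $[t,\infty)$ gives
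$$
G_{p_c}(x)-G_p(x)\le\alpha\chi^{-1}G_{p_c}^{*2}(x)\lesssim\chi^{-1}\langle x\rangle^{4-d}.
$$
By (I2), there is therefore $c_1>0$ such that $G_p(x)\asymp\langle x\rangle^{2-d}$ on the ball $\langle x\rangle\le\rho$, where $\rho=c_1\sqrt\chi$.

Assume from now on that $p_c-p\le cr^{-4}$. By (I1), choosing $c$ small makes $\rho/r$ as large as we wish. The ball then contains $\Lambda_r$ and, for each $x\in\Lambda_r$, at least a constant times $(\rho/r)^d$ points $x+ru$ with $u\ne0$. Together with (12), this gives
$$
\psi_1(x)\gtrsim(\rho/r)^d\rho^{2-d}\asymp\frac\chi V,\qquad\qquad \Gamma(x)\asymp\langle x\rangle^{2-d}+\frac\chi V. \tag{13}
$$
For any torus point $y$, one of $y$ and $x-y$ is at Euclidean torus distance at least $|x|/2$ from $0$. At that point $\Gamma\lesssim\Gamma(x)$, by (13). Summing over $y$ gives
$$
\Gamma\star\Gamma\lesssim\chi\,\Gamma. \tag{14}
$$

**Step 4: the error term.** Insert (5) into the definition of $E$. The pairing $\{0,x'\},\{y,y'\}$ contributes $\chi\,\psi_2(0)\,(\Gamma\star\Gamma)(x)$. Each of the other two pairings contributes $(\Gamma\star\bar Q\star\Gamma)(x)$, where
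$$
Q(v)=G(v)\sum_{u\ne0}G^{*2}(v+ru).
$$
For $z\in\Lambda_r$, the value $\bar Q(z)$ is the sum of $G(v)G^{*2}(v')$ over distinct $v,v'\equiv z$. At least one of $v,v'$ differs from $z$. So (12) and (14) give
$$
\bar Q\le\psi_1\cdot(\Gamma\star\Gamma)+\Gamma\cdot\psi_2\lesssim\frac{\chi^2}V\,\Gamma.
$$
Using (12) and (14) again,
$$
E\lesssim\frac{\chi^3}V\,\Gamma\star\Gamma+\frac{\chi^2}V\,\Gamma\star\Gamma\star\Gamma\lesssim\frac{\chi^4}V\,\Gamma.
$$
Thus (11) yields $G^{\mathbb T}\ge(1-Cm^{-8}V^{-1})\,\Gamma$. By (13), $\Gamma\ge G+cm^{-2}V^{-1}$ if $c$ is small. This proves the lower bound in (C) when its first factor is nonnegative, and otherwise that bound is trivial. ∎

The plateau [LS25, Corollary 1.4] follows at once. Take $p=p_c-C_1V^{-1/2}$, with $C_1$ large and then $r$ large. Then $\frac12\Gamma\le G^{\mathbb T}\le\Gamma$, and (13) gives $G_p^{\mathbb T}(x)\asymp\langle x\rangle^{2-d}+V^{-3/4}$. Summing over $x$ shows that the torus susceptibility is of order $V^{1/4}$.
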